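\documentclass[12pt,letterpaper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\M}{M_{\rm pl}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bfseries Instanton Sums\\ and the Diameter of Axion Field Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how large the field space of $N$ axions can be if the instantons required by the Lattice Weak Gravity Conjecture contribute little to the potential. When these instantons have actions at most $\mu|Q|$, with $\mu\sim\M$, the largest possible geodesic diameter obeys $D^2=4\mu^2\,[\log_2N+\mathcal O(1)]$. The upper bound holds for every charge lattice, and it is saturated by decay constants that fall as $f_k\sim k^{-1/2}$. We also prove the volume bound of Heidenreich, Long, McAllister, Rudelius and Stout without a continuum approximation. Imposed on all sublattices, it is sufficient as well as necessary for control of the instanton sum, up to an $N$-independent rescaling. For inverse-Wishart kinetic matrices, where a diameter of order $N\M$ had been left open, the original volume bound is the exact threshold for control and the geodesic diameter stays Planckian.
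\end{abstract}

\tableofcontents

\section{Introduction}

How far apart can two points of an axion field space be in a theory of quantum gravity? The question matters for large-field inflation, which needs a super-Planckian displacement. For one axion the expected answer is a few Planck units \cite{Banks}. The Weak Gravity Conjecture (WGC) \cite{WGC} supplies an instanton with action $S\lesssim\M/f$, and once the decay constant $f$ exceeds $\M$ this instanton is unsuppressed.

For $N\gg1$ axions \cite{Nflation} the answer has depended on the assumptions. Bounds independent of $N$ hold for the region cut out by a set of instantons that obey the convex hull condition \cite{CR,Rudelius14,Rudelius15,Brown}, and for supersymmetric models constrained by BPS instantons \cite{ERRT}. Other analyses found room for growth as a power of $N$ \cite{MUV,BLM}. The lattice and sublattice forms of the conjecture (LWGC and sLWGC) \cite{HRR15,HRR16,MSS} make it possible to ask the question without choosing a preferred set of instantons, since they populate a whole lattice of charges.

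The closest earlier work is that of Heidenreich, Long, McAllister, Rudelius and Stout \cite{HLMRS}. They summed over a lattice of instantons with actions $\mu|Q|$, where $\mu\sim\M$, and found in a continuum approximation that the axion torus cannot have more volume than a ball of radius $2\mu$. They stressed that this condition is not sufficient for control, and they left aside lattices that are dense in some directions and sparse in others. Moreover, a bound on volume does not bound distances. For inverse-Wishart kinetic matrices it allowed an estimated diameter of order $N\M$, and the status of these models was left open.

In this paper we treat arbitrary lattices without approximation. Call a theory \emph{controlled} if the total variance $\epsilon=\sum_{Q\ne0}e^{-2\mu|Q|}$ of the instanton potential is at most a fixed number, say $1/e$. Our main result is that the largest geodesic diameter of a controlled theory of $N$ axions is
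\begin{equation}
D_{\max}=2\mu\sqrt{\log_2N+\mathcal O(1)}\,. \label{eq:main}
\end{equation}
Thus the LWGC forbids every power of $N$, yet gives no $N$-independent bound. The same formula holds under the sLWGC at any fixed index. We obtain two further results. First, the volume bound holds exactly for every sublattice of charges, and this family of bounds implies control after a rescaling by a constant. Second, in the inverse-Wishart ensemble the volume bound alone decides control at large $N$, and the geodesic diameter is $\mathcal O(\mu)$.

The diameter is a covering radius, and our work has close relatives in the geometry of numbers. Banaszczyk's transference theorem \cite{Ban} uses only the shortest charge, and gives $D\lesssim N\mu$. The Euclidean Kannan--Lov\'asz problem \cite{KL,DR} was solved by Regev and Stephens-Davidowitz \cite{RSD}, with the optimal order following from the slicing theorem \cite{KLe}. Combining that work with our sublattice volume bounds would give the order $\sqrt{\log N}$ with an unspecified constant. However, we will see that volume bounds alone cannot give the coefficient in \eqref{eq:main}. We obtain it from a transference inequality that is an equality for all rectangular tori. Our sufficiency proof builds on the methods of \cite{RSD,RSDineq,LRR}.

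The result concerns shortest paths. A potential can steer the axions along a winding path much longer than the distance between its endpoints \cite{KNP,HHW}, and \eqref{eq:main} does not exclude this. It shows that winding is the \emph{only} way for a controlled theory to gain a power of $N$.

We fix our conventions and assumptions in \S\ref{sec:setup}. Section~\ref{sec:constrained} derives the volume and diameter bounds. In \S\ref{sec:compatible} we construct theories that saturate the diameter bound, and we analyze inverse-Wishart and stretched $N$-flation. We conclude in \S\ref{sec:conc}. Appendix~\ref{app} proves that the volume bounds are sufficient.

\section{Axion Tori and Charge Lattices}\label{sec:setup}

\subsection{Preliminaries}

We consider $N$ canonically normalized axions $\phi\in\RR^N$ with a flat metric. Instanton charges $Q$ lie in a lattice $\Gamma\subset\RR^N$ with unit cell volume $|\Gamma|$ and shortest nonzero length $\lambda$. The field space is the torus $\RR^N/2\pi\Gamma^*$, where $\Gamma^*$ is the dual lattice. Its geodesic diameter is
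\begin{equation}
D=\max_\phi d(\phi)\,,\qquad d(\phi)=\min_{y\in2\pi\Gamma^*}|\phi-y|\,.
\end{equation}
This definition involves no choice of lattice basis. For a rectangular lattice with decay constants $f_k$, that is $\Gamma=\bigoplus_kf_k^{-1}\ZZ$, we have $D^2=\pi^2\sum_kf_k^2$.

Our main tool is the heat kernel of the torus, normalized to have unit average. Poisson summation gives it two forms,
\begin{equation}
p_t(\phi)=\sum_{Q\in\Gamma}e^{-t|Q|^2+iQ\cdot\phi}
=\frac1{|\Gamma|}\Big(\frac\pi t\Big)^{N/2}\sum_{y\in2\pi\Gamma^*}e^{-|\phi-y|^2/4t}\,. \label{eq:heat}
\end{equation}
We write $\Theta(t)=p_t(0)$. The second form shows that $p_t>0$, and that $t^{N/2}\Theta(t)$ increases with $t$. Hence $\ln\Theta(t)\le\ln\Theta(t_1)+\frac N2\ln(t_1/t)$ for $t\le t_1$, and so
\begin{equation}
\int_0^{t_1}\ln\Theta(t)\,\ud t\le t_1\Big[\ln\Theta(t_1)+\frac N2\Big]\,. \label{eq:smallt}
\end{equation}
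For the lattice $\ZZ$ we write $\vartheta(t)=\sum_ne^{-tn^2}$ and $h=\ln\vartheta$. The function $h$ is decreasing. From \eqref{eq:heat} and from $h\le\vartheta-1$,
\begin{equation}
h(y)\ge\frac12\ln\frac\pi y\,,\qquad \int_y^\infty h\le\frac{\pi^2}3e^{-y}\,. \label{eq:hbounds}
\end{equation}

\subsection{The Lattice Weak Gravity Conjecture and Control}

Write the potential as $V=\Lambda^4\sum_QZ_Qe^{iQ\cdot\phi}$. The LWGC places an instanton of action at most $\mu|Q|$ at each site of $\Gamma$. Recent wormhole arguments suggest the coefficient $\mu=\frac\pi2\sqrt{3/2}\,\M$ for the mild form of the conjecture \cite{DILY,MMM}; we leave $\mu$ free. As in \cite{HLMRS}, we take the instanton actions to set the sizes of the Fourier coefficients, so that
\begin{equation}
\langle|Z_Q|^2\rangle\ge e^{-a|Q|}\,,\qquad a\equiv2\mu\,.
\end{equation}
The brackets may denote an ensemble average or may be dropped. By Parseval's identity, the variance of $V/\Lambda^4$ over the torus is then at least
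\begin{equation}
\epsilon(a)\equiv\sum_{Q\in\Gamma\setminus\{0\}}e^{-a|Q|}\,,
\end{equation}
whatever the phases. We say that the theory is \emph{controlled at level} $s\ge1$ if
\begin{equation}
\epsilon(a)\le e^{-s}\,, \label{eq:control}
\end{equation}
and simply controlled if this holds with $s=1$. These are our only physical assumptions. Everything below is a statement about lattices.

The harmonic variances of \cite{HLMRS} along a direction $\bar e\in\Gamma^*$ are $\sigma_n^2=\sum_{Q\cdot\bar e=n}e^{-a|Q|}$, so that $\sum_{n\in\ZZ}\sigma_n^2=1+\epsilon$. Thus \eqref{eq:control} is a direction-independent form of their criterion. In \S\ref{sec:weaker} we show what follows if one only bounds each $\sigma_n^2$ separately.

Two elementary relations connect exponential and Gaussian weights. For $r\ge0$ and $u>0$,
\begin{equation}
e^{-r^2/4u}\le e^{u-r}\,,\qquad e^{-r}=\int_0^\infty\frac{\ud u}{\sqrt{\pi u}}\,e^{-u-r^2/4u}\,. \label{eq:two}
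\end{equation}
Define $L(u)=\ln\Theta(a^2/4u)$. Setting $r=a|Q|$ and summing over $Q\neq0$ gives
\begin{equation}
e^{L(u)}-1\le\epsilon\,e^u\,,\qquad
\epsilon=\int_0^\infty\frac{\ud u}{\sqrt{\pi u}}\,e^{-u}\big(e^{L(u)}-1\big)\,. \label{eq:sub}
\end{equation}

\section{Field Spaces Constrained by the LWGC}\label{sec:constrained}

We first put the volume bound in an exact form and state its converse (\S\ref{sec:volume}). We then bound the diameter of any flat torus in terms of $\Theta$ (\S\ref{sec:transference}), apply this to controlled theories (\S\ref{sec:diameter}), and relax the assumptions (\S\ref{sec:weaker}).

\subsection{The Volume Bounds}\label{sec:volume}

Let $\Gamma'\subset\Gamma$ be a sublattice of rank $k\geq1$. The instantons in $\Gamma'$ see a $k$-dimensional quotient torus $T'$ of volume $(2\pi)^k/|\Gamma'|$. Poisson summation within the span of $\Gamma'$ gives
\begin{equation}
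\sum_{Q\in\Gamma'}e^{-a|Q|}=\frac{\vol T'}{v_k}\sum_{y\in2\pi\Gamma'^*}\frac a{(a^2+|y|^2)^{(k+1)/2}}\,, \label{eq:poisson}
\end{equation}
where $v_k=\frac12\vol S^k$ is the volume of a unit $k$-dimensional hemisphere. For $k=N$ this is the generating function of \cite{HLMRS} at zero argument. There every term is positive, so the continuum term $y=0$ is a lower bound whether or not it is a good approximation. The left side is at most $1+\epsilon$, and therefore
\begin{equation}
\boxed{\;\vol T'\le(1+\epsilon)\,v_k\,(2\mu)^k\quad\text{for every sublattice }\Gamma'\subset\Gamma\,.\;} \label{eq:vol}
\end{equation}
For $\Gamma'=\Gamma$ this is the bound of \cite{HLMRS}, now valid for all lattices. (The hemisphere and the ball differ in volume by a factor of about $\sqrt{\pi N/2}$, which does not affect the radius at large $N$.) The lower ranks give additional constraints. For instance, one very large decay constant, compensated in the volume by many small ones, violates the bound with $k=1$.

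These constraints are summarized by a single length,
\begin{equation}
R(\Gamma)\equiv\max_{\Gamma'\subset\Gamma}\Big(\frac{\vol T'}{v_k}\Big)^{1/k}\,.
\end{equation}
Equation \eqref{eq:vol} implies $R\le(1+\epsilon)a$. In Appendix~\ref{app} we prove a converse, and together the two read
\begin{equation}
\boxed{\;\frac R{2\mu}\le1+\epsilon\le\Big(1-\frac{9R^2}{\mu^2}\Big)^{-1/2}\;} \label{eq:criterion}
\end{equation}
where the second inequality holds for $R<\mu/3$. In particular, every controlled theory has $R<3\mu$, and every theory with $R\le2\mu/9$ is controlled. Neither constant depends on $N$ or on the shape of the lattice. Up to a constant rescaling, a sublattice with too large a torus is the only way to lose control.

We will also need a simple estimate of $v_k$. Integrating the first relation in \eqref{eq:two} over $\RR^k$ at $u=k/2$ gives
\begin{equation}
\frac{(2\pi)^k}{v_k}=\int_{\RR^k}\ud^kQ\,e^{-|Q|}\ge\Big(\frac{2\pi k}e\Big)^{k/2}\,. \label{eq:vk}
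\end{equation}

\subsection{A Transference Inequality}\label{sec:transference}

The short-time behavior of $p_t(\phi)$ measures $d(\phi)$, while the instanton sum constrains the heat kernel at longer times. We connect the two by doubling $t$.

In the product $p_t(\phi)p_t(0)$, change variables from the pair of charges $(Q,Q')$ to $U=(Q+Q')/2$ and $W=(Q-Q')/2$. Then $Q=U+W$ and $|Q|^2+|Q'|^2=2|U|^2+2|W|^2$. The pair $(U,W)$ runs over all pairs in $\frac12\Gamma$ that lie in the same coset of $\Gamma$. Hence
\begin{equation}
p_t(\phi)\,\Theta(t)=\sum_{c\,\in\,\frac12\Gamma/\Gamma}\Big(\sum_{U\in c}e^{-2t|U|^2+iU\cdot\phi}\Big)^2\,. \label{eq:riemann}
\end{equation}
This is a case of the classical addition formula for theta functions \cite{Mumford}, which was used to compare lattice Gaussians in \cite{RSDineq}. Each coset is invariant under $U\to-U$, so each inner sum is real. Keeping only $c=\Gamma$ gives
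\begin{equation}
p_t(\phi)\,\Theta(t)\ge p_{2t}(\phi)^2\,. \label{eq:double}
\end{equation}

Fix $\phi$ and set $\psi(t)=-\ln p_t(\phi)$. Then \eqref{eq:double} says that $\psi(t)-2\psi(2t)\le\ln\Theta(t)$. Both $\psi$ and $\ln\Theta$ decay exponentially at large $t$. When we integrate from $\delta$ to $\infty$, the left side telescopes:
\begin{equation}
\int_\delta^{2\delta}\psi(t)\,\ud t\le\int_\delta^\infty\ln\Theta(t)\,\ud t\,.
\end{equation}
For a fixed lattice, the second form in \eqref{eq:heat} gives $\psi(t)=d(\phi)^2/4t+\mathcal O(\ln(1/t))$ as $t\to0$. The left side therefore tends to $\frac14d(\phi)^2\ln2$ as $\delta\to0$. Maximizing over $\phi$, we find that for every flat torus
\begin{equation}
\boxed{\;D^2\le\frac4{\ln2}\int_0^\infty\ln\Theta(t)\,\ud t\,.\;} \label{eq:transference}
\end{equation}

The constant is optimal in every dimension. For $\Gamma=\ZZ$ and $\phi=\pi$, the term dropped from \eqref{eq:riemann} vanishes, because $\cos\pi(n+\frac12)=0$. So \eqref{eq:transference} is an equality in this case, which means that
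\begin{equation}
I\equiv\int_0^\infty h(t)\,\ud t=\frac{\pi^2\ln2}4=1.710\ldots \label{eq:I}
\end{equation}
Both sides of \eqref{eq:transference} scale in the same way and add under orthogonal sums. Equality thus holds for all rectangular tori.

\subsection{The Diameter Bound}\label{sec:diameter}

In the variable $u=a^2/4t$, the inequality \eqref{eq:transference} becomes
\begin{equation}
D^2\le\frac{a^2}{\ln2}\int_0^\infty\frac{L(u)}{u^2}\,\ud u\,. \label{eq:Du}
\end{equation}
Roughly speaking, control gives $L(u)\le u$, so each octave of $u$ contributes at most $a^2$ to $D^2$. The gap in the charge spectrum cuts off small $u$, and the dimension cuts off $u\gtrsim N$. This leaves $\log_2N$ octaves. To make this precise, assume \eqref{eq:control}, set $u_1=s+N/2$, and split the integral into four ranges.

\emph{The range $u\le s/2$.} Each term of $\epsilon$ is at most $e^{-s}$, so $r=a|Q|\ge s$ for all $Q\ne0$. The function $r-r^2/4u$ decreases for $r\ge2u$, and hence $e^{-r^2/4u}\le e^{-r}e^{s-s^2/4u}$. Summing over charges gives $L\le e^L-1\le e^{-s^2/4u}$. This range contributes at most $4e^{-s/2}/s^2$ to the integral.

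\emph{The range $s/2\le u\le s$.} By \eqref{eq:sub}, $L\le e^{u-s}$. Since $u^{-2}\le4/s^2$, the contribution is at most $4(1-e^{-s/2})/s^2$.

\emph{The range $s\le u\le u_1$.} By \eqref{eq:sub}, $L\le\ln(1+e^{u-s})\le u-s+e^{s-u}$. The contribution is at most
\begin{equation}
\ln\frac{u_1}s-\frac N{2u_1}+\frac1{s^2}\,.
\end{equation}

\emph{The range $u\ge u_1$.} The previous estimate gives $L(u_1)\le N/2+1$. By \eqref{eq:smallt}, the contribution is at most $(N+1)/u_1$.

Adding the four terms and using $N/2+1\le u_1$, we arrive at the \emph{diameter bound}: every theory of $N$ axions that is controlled at level $s$ satisfies
\begin{equation}
\boxed{\;D^2\le4\mu^2\left[\log_2\Big(1+\frac N{2s}\Big)+\frac{1+5/s^2}{\ln2}\right]\,.\;} \label{eq:diam}
\end{equation}
No large-$N$ limit has been taken. At $s=3$, for example, \eqref{eq:diam} gives $D<5.9\,\mu$ for $N=500$ and $D<8.1\,\mu$ for $N=10^5$.

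The bound \eqref{eq:diam} does not follow from the volume bounds, even taken all together. Consider the rectangular lattice with $2\pi f_k=a\,v_k/v_{k-1}$, where $v_0=1$. These decay constants decrease with $k$. By the Cauchy--Binet formula, the first $k$ axes span a rank-$k$ sublattice of least cell volume, so $R=a$ and \eqref{eq:vol} holds for every sublattice. But $f_k^2\sim a^2/2\pi k$, so $D^2\sim\frac\pi2a^2\ln N$. Since $\pi/2>1/\ln2$, this violates \eqref{eq:diam} at large $N$.

\subsection{Weaker Assumptions}\label{sec:weaker}

\paragraph{The sLWGC.} Suppose that \eqref{eq:control} is known only for a sublattice $\Gamma_{\rm ext}\subset\Gamma$ of index $m$. Since $m\Gamma\subset\Gamma_{\rm ext}$, we have $L(u)\le L_{\rm ext}(m^2u)$. By Poisson summation, a Gaussian sum over a shifted lattice is at most the unshifted sum, so also $L(u)\le L_{\rm ext}(u)+\ln m$. We use the first bound in \eqref{eq:Du} for $u\le1$ and the second for $u\ge1$. The estimates of \S\ref{sec:diameter} give
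\begin{equation}
\int_0^1\frac{L_{\rm ext}(m^2u)}{u^2}\,\ud u=m^2\int_0^{m^2}\frac{L_{\rm ext}(u)}{u^2}\,\ud u\le m^2(5+2\ln m)\,.
\end{equation}
The bracket in \eqref{eq:diam} therefore grows by at most $[m^2(5+2\ln m)+\ln m]/\ln2$. The coefficient of $\log_2N$ does not depend on the index.

\paragraph{Large variance.} Now let $\epsilon$ be arbitrary, and let $S_0=\mu\lambda$ be the smallest extremal action. For $a'\ge a$,
\begin{equation}
\epsilon(a')\le\epsilon(a)\,e^{-(a'-a)\lambda}\,. \label{eq:shift}
\end{equation}
Choosing $(a'-a)\lambda=1+\ln(1+\epsilon)$ and applying \eqref{eq:diam} at $a'$ with $s=1$, we obtain for every lattice
\begin{equation}
D\le2\mu\Big[1+\frac{1+\ln(1+\epsilon)}{2S_0}\Big]\sqrt{\log_2(1+N/2)+9}\,. \label{eq:robust}
\end{equation}
If $S_0\ge1$ and $\epsilon$ is polynomial in $N$, as it could be if the instantons share a small prefactor, then $D=\mathcal O(\mu\ln^{3/2}N)$. If in addition $S_0\gg\ln N$, the leading term is again $2\mu\sqrt{\log_2N}$.

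\paragraph{Individual harmonics.} By \eqref{eq:poisson}, $a^N[1+\epsilon(a)]$ increases with $a$. The charges with $a|Q|>2(N+1)$ therefore contribute at most
\begin{equation}
e^{-(N+1)}[1+\epsilon(a/2)]\le2^Ne^{-(N+1)}[1+\epsilon(a)]\le\tfrac12[1+\epsilon(a)]
\end{equation}
to the instanton sum. All other charges have $|Q\cdot\bar e|\le(N+1)|\bar e|/\mu$, so
\begin{equation}
1+\epsilon\le2\Big[1+\frac{2(N+1)|\bar e|}\mu\Big]\max_{n\in\ZZ}\sigma_n^2\,.
\end{equation}
Thus $\epsilon$ is polynomial in $N$ whenever the harmonic variances are bounded along a single direction of polynomial length, and \eqref{eq:robust} applies. The term $n=0$ must be included, since otherwise spectator axions orthogonal to $\bar e$ could be made very large.

\section{Field Spaces Compatible with the LWGC}\label{sec:compatible}

We now show that the diameter bound is saturated up to an additive constant in $D^2$ (\S\ref{sec:graded}). We then examine the two families for which \cite{HLMRS} found room for power-law growth (\S\ref{sec:wishart} and \S\ref{sec:stretched}).

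\subsection{Graded N-flation}\label{sec:graded}

The derivation above suggests taking a rectangular lattice with $L(u)\approx u$ over as many octaves as possible. Given $s\ge1$, we choose
\begin{equation}
f_k^2=\frac{a^2}{4I\,(k+x^2)}\,,\qquad k=1,\dots,N\,,\qquad x=2s+1\,, \label{eq:graded}
\end{equation}
with $I$ as in \eqref{eq:I}. The profile $k^{-1/2}$ is the standard example in the Euclidean Kannan--Lov\'asz problem \cite{DR,RSD}. What matters here is that its normalization is exactly critical, and that the offset $x^2$ nevertheless keeps $\epsilon$ small for all $N$.

Since $h$ is decreasing,
\begin{equation}
L(u)=\sum_{k=1}^Nh\Big(\frac{I(k+x^2)}u\Big)\le\frac uI\int_y^\infty h=u-\Phi(u)\,,
\end{equation}
where
\begin{equation}
y=\frac{Ix^2}u\,,\qquad \Phi(u)=\frac{x^2}y\int_0^yh\,.
\end{equation}
The function $\Phi$ increases with $u$ and does not depend on $N$. We estimate the integral for $\epsilon$ in \eqref{eq:sub} over three ranges. Put $\delta=2e^{-Ix}$. Since $x\ge3$, we have $\delta\le\frac14e^{-x}$ and $\delta x\le0.04$.

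For $u\le x$ we have $y\ge Ix$. Since $\pi^2/3I<2$, \eqref{eq:hbounds} gives $u-\Phi(u)\le\delta u$. This range contributes at most $(1-\delta)^{-1/2}-1\le\delta$.

For $x\le u\le x^2$ we have $\Phi(u)\ge\Phi(x)\ge(1-\delta)x$. This range contributes at most $(2x/\sqrt\pi)\,e^{-(1-\delta)x}\le1.2\,xe^{-x}$.

For $u\ge x^2$, \eqref{eq:hbounds} gives $\Phi\ge\frac12x^2\ln(\pi e/y)$. Since $I/\pi e<1/4$, it follows that $e^{-\Phi}\le2^{-x^2}(x^2/u)^{x^2/2}$. This range contributes at most $2^{-x^2}\,2x/[\sqrt\pi(x^2-1)]\le\frac14e^{-x}$.

Altogether $\epsilon\le2xe^{-x}\le e^{-s}$, where the last step uses $2(2s+1)\le e^{s+1}$ for $s\ge1$. The model is thus controlled at level $s$ for every $N$. Its diameter is
\begin{equation}
D^2=\pi^2\sum_kf_k^2=\frac{a^2}{\ln2}\sum_{k=1}^N\frac1{k+x^2}\ge a^2\log_2\Big(1+\frac N{x^2+1}\Big)\,.
\end{equation}
Let $D_{\max}$ be the supremum of $D$ over all rank-$N$ lattices controlled at level $s$. Combining this construction with \eqref{eq:diam}, we have for all $N\ge1$ and $s\ge1$
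\begin{equation}
\boxed{\;\log_2\Big(1+\frac N{(2s+1)^2+1}\Big)\le\frac{D_{\max}^2}{4\mu^2}\le\log_2\Big(1+\frac N{2s}\Big)+\frac{1+5/s^2}{\ln2}\,.\;}
\end{equation}
At fixed $s$ this is \eqref{eq:main}. The construction concerns the geometry of field space, and we do not claim that its potential supports slow roll.

\subsection{Inverse-Wishart N-flation}\label{sec:wishart}

Let $G$ be an $N\times N$ matrix of independent standard normal entries, and take the kinetic matrix in a lattice basis to be $K=F^2(G^\top G)^{-1}$. The charge lattice is then $\Gamma=F^{-1}G\,\ZZ^N$. The largest eigenvalue $f_N^2$ of $K$ is of order $NF^2$, so the long diagonal of the cell spanned by this basis has length of order $\sqrt Nf_N\sim NF$. This is the estimate of the diameter used in \cite{HLMRS}, following \cite{BLM14}. We will see that the torus is much smaller.

We set $F=1$ and hold $a$ fixed as $N\to\infty$. ``With high probability'' means with probability tending to one. The event $\mathcal E$ that the least singular value of $G$ is at least $1/N$ has high probability \cite{Edelman}.

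\paragraph{A first moment estimate.} For each nonzero $\ell\in\ZZ^N$, the ratio $X_\ell=|G\ell|^2/|\ell|^2$ has the chi-squared density $q_N(X)\propto X^{N/2-1}e^{-X/2}$. On $\mathcal E$ it is at least $N^{-2}$. We use the inequality $\vartheta(t)^2\le1+\pi/t$, which is the rank-one case of \eqref{eq:rm1}, and the identity $q_{N+2}(X)=Xq_N(X)/N$. For $N^{-2}\le X_0\le\infty$ they give
\begin{align}
\Big\langle 1_{\mathcal E}\!\!\sum_{\ell\ne0,\;X_\ell\le X_0}\!\!e^{-t|G\ell|^2}\Big\rangle
&\le\int_{N^{-2}}^{X_0}\Big(1+\frac\pi{tX}\Big)^{N/2}q_N(X)\,\ud X\nonumber\\
&=e^{\pi/2t}\int_{N^{-2}}^{X_0}\frac NX\,q_{N+2}\Big(X+\frac\pi t\Big)\,\ud X\nonumber\\
&\le N^3e^{\pi/2t}\;\mathbb P\big(\chi^2_{N+2}\le X_0+\pi/t\big)\,. \label{eq:moment}
\end{align}

Let $B(t)$ be the sum on the left with $X_0=N/4$, and set $t_1=20/N$. The Chernoff bound gives $\mathbb P(\chi^2_{N+2}\le zN)\le\mathbb P(\chi^2_{N}\le zN)\le(ze^{1-z})^{N/2}$ for $z<1$. Taking $z=\frac14+\frac\pi{20}$,
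\begin{equation}
\langle1_{\mathcal E}B(t_1)\rangle\le N^3\big(ze^{3/4}\big)^{N/2}\le N^3e^{-0.07N}\,.
\end{equation}
By Markov's inequality, $B(t_1)\le e^{-0.06N}$ with high probability. In that case every charge counted by $B$ has $|G\ell|^2\ge0.003N^2$, while every other charge has $|G\ell|^2\ge N|\ell|^2/4$. For large $N$ it follows that
\begin{equation}
\lambda\ge\tfrac12\sqrt N\,,\qquad \ln\Theta(t)\le Nh(Nt/4)+B(t)\,. \label{eq:wtheta}
\end{equation}

\paragraph{The threshold for control.} Suppose that $a>\sqrt{2\pi}$, and choose $a_1$ between $\sqrt{2\pi}$ and $a$. Inserting \eqref{eq:moment} with $X_0=\infty$ into \eqref{eq:sub} gives
\begin{equation}
\langle1_{\mathcal E}\,\epsilon(a_1)\rangle\le N^3\big(1-2\pi/a_1^2\big)^{-1/2}\,.
\end{equation}
So $\epsilon(a_1)\le N^4$ with high probability. By \eqref{eq:shift} and \eqref{eq:wtheta}, $\epsilon(a)\le N^4e^{-(a-a_1)\sqrt N/2}$, which tends to zero.

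Suppose instead that $a<\sqrt{2\pi}$. With high probability $\ln|\det G|=\frac N2\ln(N/e)+o(N)$ \cite{NV}. Then \eqref{eq:vol} with $\Gamma'=\Gamma$, together with \eqref{eq:vk}, gives $1+\epsilon\ge(2\pi/a^2)^{N/2}e^{-o(N)}$, which diverges.

\paragraph{The diameter.} For $t\ge t_1$ we have $B(t)\le B(t_1)e^{-(t-t_1)\lambda^2}$. Using \eqref{eq:smallt} below $t_1$, and then \eqref{eq:wtheta} and \eqref{eq:hbounds}, we find that with high probability
\begin{equation}
\int_0^\infty\ln\Theta\,\ud t\le20\Big[h(5)+\frac12\Big]+4\int_5^\infty h+o(1)<10.4\,.
\end{equation}
By \eqref{eq:transference}, $D^2<64$. Restoring $F$, we conclude that with high probability
\begin{equation}
\boxed{\;D\le8F\,,\qquad\epsilon\to\begin{cases}0&\text{if }F<\sqrt{2/\pi}\,\mu\,,\\ \infty&\text{if }F>\sqrt{2/\pi}\,\mu\,.\end{cases}\;}
\end{equation}
Inverse-Wishart models are therefore controlled up to exactly the point where they violate the volume bound, but their geodesic diameter does not grow with $N$. Any two points on the long diagonal of the basis cell are joined by a Planckian path on the torus.

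\subsection{Stretched N-flation}\label{sec:stretched}

In the stretched model of \cite{HLMRS}, the cubic period lattice $f_2\ZZ^N$ is dilated by a factor $f_1/f_2$ along $(1,\dots,1)$. The closed geodesic in that direction has length $2\pi\sqrt Nf_1$. In the regime found there, $f_2\lesssim\mu/\sqrt N$ and $f_1\lesssim\sqrt Nf_2$, this length can be of order $\sqrt N\mu$.

The period lattice consists of layers orthogonal to $(1,\dots,1)$, spaced by $f_1/\sqrt N$. Each layer is a translate of $f_2A_{N-1}$, where $A_{N-1}$ is the root lattice, whose covering radius is at most $\sqrt N/2$ \cite{CS}. Moving first to the nearest layer and then within it, we find
\begin{equation}
D^2\le\pi^2\Big(Nf_2^2+\frac{f_1^2}N\Big)=\mathcal O(\mu^2)\,.
\end{equation}
The enhanced field range of stretched $N$-flation is thus a winding length on a torus of Planckian diameter, consistent with \eqref{eq:diam}.

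\section{Conclusions}\label{sec:conc}

We have found the largest axion field space that the LWGC allows when the instanton sum is controlled. Its geodesic diameter is $2\mu\sqrt{\log_2N+\mathcal O(1)}$. No choice of kinetic matrix improves on a diagonal one with graded decay constants by more than an additive constant in $D^2$.

We have also turned the volume bound of \cite{HLMRS} into a criterion. It holds exactly for every sublattice, and these bounds together imply control up to a constant rescaling. In the inverse-Wishart ensemble the bound on the total volume already gives the exact threshold.

These results take the LWGC, and the relation between actions and Fourier coefficients, as assumptions. Within that framework, any inflationary trajectory parametrically longer than $\sqrt{\log N}\,\M$ is far from a shortest path, and must be selected by the potential. Whether string compactifications realize either such trajectories or the graded spectrum \eqref{eq:graded} remains open.

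\appendix

\section{Sufficiency of the Volume Bounds}\label{app}

Here we prove the second inequality in \eqref{eq:criterion}. We need a reverse Minkowski estimate with no dimension-dependent constants. The reduction to stationary lattices is taken from Regev and Stephens-Davidowitz \cite{RSD}. The idea of deriving such estimates from a strongly log-concave density is due to Letwin, Reis and Rothvoss \cite{LRR}. We claim no novelty for the estimates \eqref{eq:rm1} and \eqref{eq:rm2}, and derive them in order to have explicit constants.

\subsection{Results used}

A lattice is \emph{stable} if its cell volume is one and every sublattice has cell volume at least one. For a primitive sublattice $\Gamma'\subset\Gamma$, the quotient $\Gamma/\Gamma'$ is the projection of $\Gamma$ orthogonal to $\Gamma'$. We write $\mathbb E_t$ for the average over $Q\in\Gamma$ with weight $e^{-t|Q|^2}/\Theta(t)$, and set $\Sigma_t=\mathbb E_t[QQ^\top]$. We use the following published facts.

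\begin{enumerate}
\item[(i)] The stable lattices of rank $n$ form a compact subset of the lattices of unit cell volume. A lattice on its boundary has a proper nonzero primitive sublattice $\Gamma'$ such that $\Gamma'$ and $\Gamma/\Gamma'$ are both stable. For any primitive sublattice, $\Theta_\Gamma\le\Theta_{\Gamma'}\Theta_{\Gamma/\Gamma'}$ \cite{RSD}.
\item[(ii)] Every lattice has a filtration $0=\Gamma_0\subset\dots\subset\Gamma_m=\Gamma$ by primitive sublattices in which $\Gamma_i/\Gamma_{i-1}$ is $b_i$ times a stable lattice, with $b_1<\dots<b_m$ \cite{Grayson,RSD}.
\item[(iii)] For all $\phi$ we have $\nabla^2\ln p_t(\phi)\succeq\nabla^2\ln p_t(0)=-\Sigma_t$. For all vectors $v,v'$ we have $\mathbb E_t[(v\cdot Q)^2(v'\cdot Q)^2]\ge\mathbb E_t[(v\cdot Q)^2]\,\mathbb E_t[(v'\cdot Q)^2]$ \cite{RSDineq}.
\item[(iv)] A probability density $w$ on $\RR^n$ with $-\nabla^2\ln w\succeq\rho>0$ obeys the logarithmic Sobolev inequality $\operatorname{Ent}_w(g^2)\le\frac2\rho\int|\nabla g|^2w$ (Bakry--\'Emery). If the uniform probability measure on a torus obeys this inequality, then $\|e^{\tau\Delta}g\|_2\le\|g\|_q$ for $q=1+e^{-2\rho\tau}$ (Gross). See \cite{BGL}.
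\end{enumerate}
Summing the second inequality of (iii) over an orthonormal basis of vectors $v'$ shows that $\Sigma_t$ decreases with $t$ as a quadratic form.

\subsection{Stable lattices}

We will show that every stable lattice of rank $n$ satisfies
\begin{align}
\ln\Theta(t)&\le\frac n2\ln\Big(1+\frac\pi t\Big)\quad\text{for all }t>0\,, \label{eq:rm1}\\
J\equiv\int_0^\infty t\ln\Theta(t)\,\ud t&\le15000\,\pi^2n\,. \label{eq:rm2}
\end{align}
In each case, maximize the left side over the stable lattices of rank $n$. If the maximum lies on the boundary, (i) and induction on $n$ give the bound. So it is enough to treat a stable lattice at which the left side is stationary under $\Gamma\to e^A\Gamma$ for traceless symmetric $A$. This includes the case $n=1$. The first variation of $\ln\Theta(t)$ is $-2t\tr(A\Sigma_t)$.

Define
\begin{equation}
w_t(\phi)=\frac{(4\pi t)^{-n/2}e^{-|\phi|^2/4t}}{p_t(\phi)}\,.
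\end{equation}
By \eqref{eq:heat}, the sum of its translates by $2\pi\Gamma^*$ is the constant $|\Gamma|/(2\pi)^n$. So $w_t$ is a probability density on $\RR^n$ that projects to the uniform measure on the torus. By (iii),
\begin{equation}
-\nabla^2\ln w_t\succeq\frac{1-2t\Sigma_t}{2t}\,. \label{eq:hess}
\end{equation}
Let stars denote the quantities for $\Gamma^*$ at $t^*=\pi^2/t$. Evaluating \eqref{eq:heat} and its second derivative at $\phi=0$, with $|\Gamma|=1$, gives
\begin{equation}
\Theta^*=(t/\pi)^{n/2}\,\Theta\,,\qquad 2t\Sigma_t+2t^*\Sigma^*=1\,. \label{eq:dual}
\end{equation}
In particular $0\prec2t\Sigma_t\prec1$. Since $w_t$ is even, \eqref{eq:hess} implies
\begin{equation}
w_t(\phi)\le w_t(0)\exp\big[-\phi^\top(1-2t\Sigma_t)\phi/4t\big]\,.
\end{equation}
Integrating over $\RR^n$ gives
\begin{equation}
\Theta(t)^2\det(1-2t\Sigma_t)\le1\,. \label{eq:det}
\end{equation}

\paragraph{Proof of \eqref{eq:rm1}.} Stationarity means that $2t\Sigma_t$ is a multiple $\kappa$ of the identity. Applying \eqref{eq:det} to $\Gamma$ gives $(1-\kappa)\Theta^{2/n}\le1$. Applying it to $\Gamma^*$ and using \eqref{eq:dual} gives $\kappa\,\Theta^{2/n}\le\pi/t$. The sum of these two inequalities is \eqref{eq:rm1}.

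\paragraph{Proof of \eqref{eq:rm2}.} We may differentiate $J$ under the integral, because $\Sigma_t\prec1/2t$ and $\Sigma_t$ decays exponentially, locally uniformly in the lattice. Stationarity makes $\int_0^\infty t^2\Sigma_t\,\ud t$ a multiple of the identity. Its trace is $2J$, since $\tr\Sigma_t=-\partial_t\ln\Theta$. Because $\Sigma_t$ is decreasing, it follows that $\Sigma_t\preceq6J/nt^3$.

Set $t_0=\sqrt{24J/n}$. Then $\Sigma_{t_0}\preceq1/4t_0$, and \eqref{eq:hess} shows that (iv) applies to $w_{t_0}$ with $\rho=1/4t_0$. Restricting to periodic functions transfers the logarithmic Sobolev inequality to the torus. The function $p_{t_0}$ has mean one and maximum $\Theta(t_0)$, so
\begin{equation}
\Theta(2t_0+2\tau)=\|e^{\tau\Delta}p_{t_0}\|_2^2\le\|p_{t_0}\|_q^2\le\Theta(t_0)^{2(q-1)}\,.
\end{equation}
That is, $\ln\Theta(t)\le2e^{-(t-2t_0)/4t_0}\ln\Theta(t_0)$ for $t\ge2t_0$. By \eqref{eq:rm1} we also have $\ln\Theta(t)\le\pi n/2t$ for all $t$. Hence
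\begin{equation}
J\le\pi nt_0+\frac{\pi n}{t_0}\int_{2t_0}^\infty t\,e^{-(t-2t_0)/4t_0}\,\ud t=25\pi nt_0\,.
\end{equation}
Substituting the value of $t_0$ gives \eqref{eq:rm2}.

\subsection{General lattices}

Since $\ln\Theta$ is decreasing, $\ln\Theta(t)\le2J/t^2$. Every stable lattice of rank $n$ therefore has $\ln\Theta(t)\le n\,g(t)$, where
\begin{equation}
g(t)=\min\Big\{\frac12\ln\Big(1+\frac\pi t\Big),\ \frac{30000\,\pi^2}{t^2}\Big\}\,.
\end{equation}
This function is decreasing. Splitting its integral at $t=60000\pi$ gives
\begin{equation}
\int_0^\infty g\le\frac\pi2\,(2+\ln60001)<\frac\pi2\cdot\frac{36}e\,.
\end{equation}

Now take any $\Gamma$, with the filtration (ii), and let $k_i$ be the rank of $\Gamma_i$. Because the $b_i$ increase, the definition of $R$ and \eqref{eq:vk} give
\begin{equation}
b_i^2\ge|\Gamma_i|^{2/k_i}\ge\frac{2\pi k_i}{eR^2}\,.
\end{equation}
By (i) and the monotonicity of $g$,
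\begin{equation}
\ln\Theta(t)\le\sum_i(k_i-k_{i-1})\,g(tb_i^2)\le\sum_{k=1}^Ng\Big(\frac{2\pi kt}{eR^2}\Big)\le\frac{eR^2}{2\pi t}\int_0^\infty g\le\frac{9R^2}t\,.
\end{equation}
With $t=\mu^2/u$ this reads $L(u)\le9R^2u/\mu^2$. For $R<\mu/3$, the integral in \eqref{eq:sub} then gives $1+\epsilon\le(1-9R^2/\mu^2)^{-1/2}$, which completes the proof of \eqref{eq:criterion}.

\end{document}
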